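\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\co}{\colon\thinspace}
\newcommand{\tri}{\mathfrak{T}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A short proof of fixed-parameter tractability \\
for Turaev-Viro invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burton, Maria and Spreer showed that the Turaev-Viro invariant $\tv_{r,q}$
of a 3-manifold triangulation with $n$ tetrahedra can be computed in
$O(n\,(r-1)^{6(k+1)}\,k^2\log r)$ arithmetic operations, given a tree
decomposition of its dual graph of width $k$. Their proof is a four-case
dynamic programme that tracks partial colourings of edges.

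We give a short, self-contained proof with a better bound. Letting every
tetrahedron colour its own edges turns the invariant into a
nearest-neighbour sum on the dual graph. We evaluate this sum by
repeating a single step, which removes a leaf from the tree decomposition.
\end{abstract}

\section{Introduction}

Deciding whether two 3-manifolds are homeomorphic is difficult, and so
software usually tries first to separate them by invariants. The
\emph{Turaev-Viro invariants} $\tv_{r,q}$ \cite{tv} are well suited to
this task, since each is a finite sum over colourings of the edges of a
triangulation. The number of terms, however, can be exponential in the
number $n$ of tetrahedra.

Burton, Maria and Spreer \cite{bms} showed how to confine this exponential
growth to the treewidth of the dual graph. Their main theorem
\cite[Theorem~6]{bms} provides an explicit algorithm which, given a nice
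tree decomposition with width $k \geq 1$ and $O(n)$ bags, computes
$\tv_{r,q}$ in
\begin{equation} \label{eq-bms}
    O\left(n \cdot (r-1)^{6(k+1)} \cdot k^2 \log r\right)
\end{equation}
arithmetic operations in a cyclotomic field. The aim of this note is to
reach this bound by a simpler algorithm with a simpler proof. We do not
revisit their separate results for $r=3$ and $r=4$.

The argument has two parts.
\begin{itemize}
\item
We rewrite $\tv_{r,q}$ as a sum with one variable per \emph{tetrahedron},
in which each factor involves one tetrahedron or two adjacent ones
(Lemma~\ref{l-states}). Each variable ranges over the $N \leq (r-1)^6$
admissible colourings of a single tetrahedron.

\item
We evaluate this sum directly on the given tree decomposition, using only
the distributive law (Lemma~\ref{l-correct}). This takes
$O(nN^{k+1}+rN)$ operations, which implies \eqref{eq-bms}
(Theorem~\ref{t-main}).
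\end{itemize}

The work in \cite{bms} arises because the bags hold tetrahedra, whereas the
variables live on edges, and an edge may lie in any number of tetrahedra.
That proof therefore defines ``current'' edges and partial invariants at
every node, gives separate rules for four kinds of bag, bounds the number
of current edges, and sorts colourings into buckets so that joins do not
square the running time. Once the variables are the tetrahedra themselves,
none of these steps is needed.

Both of our techniques are classical in constraint processing. Taking the
tuples that satisfy a constraint as the values of a new variable is the
\emph{dual encoding} of Dechter and Pearl \cite{dechter-pearl}. Our second
part is variable elimination on a junction tree \cite{aji,dechter}, which
we prove in full. What we contribute is the observation that, for the
Turaev-Viro sum, the dual encoding needs compatibility conditions only
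across triangles, and so lives on the very graph whose decomposition we
are given.

Fixed-parameter tractability was first proved by Burton and Downey
\cite{burton-downey} through Courcelle's theorem, without a bound such as
\eqref{eq-bms}. Alagic and Bering \cite{alagic-bering} express the
invariant as a tensor network with nodes for both tetrahedra and edges.
General theorems on contracting such networks \cite{markov-shi} have
recently been applied to Kuperberg's invariants by Husz\'ar and Maria
\cite{huszar-maria}, and to knot polynomials by Li \cite{li}. That approach
requires a bound on the width of an auxiliary graph. Here we build no
auxiliary graph, and the proof quotes no earlier result.

\section{Preliminaries}

A \emph{generalised triangulation} $\tri$ of a closed 3-manifold is a set
$T$ of $n$ abstract tetrahedra, together with affine gluings that pair off
their $4n$ faces and yield the manifold as quotient. Two faces of the same
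tetrahedron may be glued together. The gluings generate an equivalence
relation on the $6n$ tetrahedron edges, and the classes are the
\emph{edges of $\tri$}. Vertices and triangles of $\tri$ are defined in the
same way. We call the vertices, edges, triangles and tetrahedra of $\tri$
its \emph{cells}; there are at most $4n+6n+2n+n=13n$ of them.

\subsection{The Turaev-Viro invariants}

We follow the normalisation of \cite{bms}. Fix coprime integers $r \geq 3$
and $0<q<2r$, and put $\zeta = e^{i\pi q/r}$. Write
$[m] = (\zeta^m-\zeta^{-m})/(\zeta-\zeta^{-1})$ and
$[m]! = [1][2]\cdots[m]$, with $[0]!=1$. Then $[m]!=0$ precisely when
$m \geq r$.

The \emph{colours} are the $r-1$ elements of
$I=\{0,\frac12,1,\ldots,\frac{r-2}{2}\}$. Three colours $a,b,c$ are
\emph{admissible} if $a+b+c$ is an integer no greater than $r-2$, and each
of them is at most the sum of the other two. A map $\theta$ from the edges
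of $\tri$ to $I$ is an \emph{admissible colouring} if every triangle
receives admissible colours.

Such a colouring gives a weight in $\Q(\zeta)$ to each vertex $v$, each
edge $e$ with colour $a$, each triangle $f$ with colours $a,b,c$, and each
tetrahedron $t$:
\begin{align*}
|v|_\theta &= -\frac{(\zeta-\zeta^{-1})^2}{2r}, \qquad\qquad
|e|_\theta = (-1)^{2a}\,[2a+1], \\
|f|_\theta &= (-1)^{a+b+c}\,
    \frac{[a+b-c]!\,[a+c-b]!\,[b+c-a]!}{[a+b+c+1]!}, \\
|t|_\theta &= \sum_{z=\max_j \alpha_j}^{\min_m \beta_m}
    \frac{(-1)^z\,[z+1]!}
    {\prod_{j=1}^4 [z-\alpha_j]!\ \prod_{m=1}^3 [\beta_m-z]!}.
\end{align*}
Here $\alpha_1,\ldots,\alpha_4$ are the colour sums around the faces of
$t$, and $\beta_1,\beta_2,\beta_3$ are the colour sums over the four edges
that remain when a pair of opposite edges is omitted. The invariant is
\[ \tv_{r,q}(\tri) = \sum_{\theta\ \mathrm{admissible}}\
    \prod_{\mathrm{cells}\ x} |x|_\theta. \]

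We need only two properties of the weights. First, the weight of a cell
depends only on the colours of its own edges. Second, it can be evaluated
in $O(r)$ operations in $\Q(\zeta)$. Indeed, the non-zero factorials take
$O(r)$ operations to list, and the sum for $|t|_\theta$ has fewer than $r$
terms, because each $\beta_m-\alpha_j$ equals $a+b-c \leq r-2$ for the
colours $a,b,c$ of some face.

\subsection{Tree decompositions}

The \emph{dual graph} of $\tri$ has a node for each tetrahedron and an arc
for each gluing. We use tree decompositions of this graph.

\begin{definition}
A \emph{tree decomposition} of $\tri$ is a tree $X$ with a \emph{bag}
$B_\tau \subseteq T$ at each node $\tau$, such that:
\begin{enumerate}[(i)]
    \item the bags cover $T$;
    \item any two tetrahedra that are glued along a face share a bag;
    \item the nodes whose bags contain any given tetrahedron span a
    connected subtree.
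\end{enumerate}
Its \emph{width} is one less than the size of the largest bag.
\end{definition}

The nice tree decompositions of \cite{bms} satisfy further conditions,
which we do not require.

\section{A fixed-parameter tractable algorithm} \label{s-fpt}

We begin by letting each tetrahedron choose its colours independently of
the others. The triangle weights will cancel any choices that disagree.

\begin{definition}
A \emph{state} is a colouring of the six edges of an abstract tetrahedron
that is admissible on all four faces. Let $S$ be the set of states, and let
$N=|S| \leq (r-1)^6$. We number the vertices of each tetrahedron, so that
an element $s \in S^T$ colours all $6n$ tetrahedron edges.

For each cell $x$ of $\tri$, fix a representative of $x$ in one of the
abstract tetrahedra. Let $w_x(s)$ be the weight computed from the colours
that $s$ places on this representative, with one exception: if $x$ is a
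triangle whose gluing matches two edges of different colours, then
$w_x(s)=0$.
\end{definition}

Thus $w_x$ depends only on the state of one tetrahedron, or on the states
of two tetrahedra that are glued along a face.

\begin{lemma} \label{l-states}
$\displaystyle \tv_{r,q}(\tri) =
    \sum_{s \in S^T}\ \prod_{\mathrm{cells}\ x} w_x(s)$.
\end{lemma}

\begin{proof}
The term for $s$ vanishes unless every gluing preserves colours. Since the
edges of $\tri$ are the equivalence classes generated by the gluings, this
condition says exactly that $s$ comes from a colouring $\theta$ of the
edges of $\tri$. This $\theta$ is admissible by the definition of a state,
and every admissible $\theta$ arises from exactly one $s$. For this $s$ we
have $w_x(s)=|x|_\theta$ for all $x$.
\end{proof}

We now evaluate this sum. Products of functions are taken pointwise, and a
function ignores the states of any tetrahedra on which it does not depend.

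\begin{algorithm} \label{a-fpt}
Given $\tri$ and a tree decomposition $(X,\{B_\tau\})$:
\begin{enumerate}
\item
Give each node $\tau$ a table $W_\tau \co S^{B_\tau} \to \Q(\zeta)$ filled
with ones. For each cell $x$, choose one bag $B_\tau$ containing the
tetrahedra on which $w_x$ depends, and multiply $W_\tau$ by $w_x$.

\item
While $X$ has more than one node, take a leaf $\sigma$ with neighbour
$\tau$. Sum $W_\sigma$ over the states of the tetrahedra in
$B_\sigma \setminus B_\tau$, multiply $W_\tau$ by the resulting function on
$S^{B_\sigma \cap B_\tau}$, and delete $\sigma$.

\item
Output the sum of the entries of the last table.
\end{enumerate}
\end{algorithm}

The bags required in step~1 exist by conditions (i) and (ii).

\begin{lemma} \label{l-correct}
Algorithm~\ref{a-fpt} outputs $\tv_{r,q}(\tri)$.
\end{lemma}

\begin{proof}
At any stage, let $U$ be the union of the remaining bags, and put
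\[ Z = \sum_{s \in S^U}\ \prod_{\rho \in X} W_\rho(s). \]
After step~1 we have $Z=\tv_{r,q}(\tri)$ by Lemma~\ref{l-states}, and in
step~3 the output is $Z$. It remains to check that deleting a leaf $\sigma$
in step~2 preserves $Z$.

Condition (iii) survives the deletion of leaves, so it holds throughout.
Every path leaving $\sigma$ passes through $\tau$, and hence the tetrahedra
of $D=B_\sigma \setminus B_\tau$ lie in no remaining bag but $B_\sigma$.
Summing over their states first gives
\[ Z = \sum_{s \in S^{U \setminus D}}
    \Bigl(\,\sum_{s' \in S^D} W_\sigma(s,s')\Bigr)
    \prod_{\rho \neq \sigma} W_\rho(s). \]
The bracket is the function by which we multiply $W_\tau$, and
$U \setminus D$ is the union of the bags other than $B_\sigma$. So the
right-hand side is the new value of $Z$.
\end{proof}

To count operations, suppose that the decomposition has width $k$ and
$O(n)$ bags. We first list the weights of a tetrahedron and of its faces,
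edges and vertices in each of the $N$ states. This costs $O(rN)$
operations, after which every value $w_x(s)$ can be looked up. The
algorithm then makes $O(1)$ passes over a table for each cell and for each
bag, which is $O(n)$ passes in all. A pass costs one operation per entry,
and a table has at most $N^{k+1}$ entries. Since $N \leq (r-1)^6$ and
$r \leq (r-1)^2$, we have proved:

\begin{theorem} \label{t-main}
Let $\tri$ be a generalised triangulation of a closed 3-manifold with $n$
tetrahedra. From any tree decomposition of $\tri$ with width $k$ and $O(n)$
bags, Algorithm~\ref{a-fpt} computes $\tv_{r,q}(\tri)$ using
$O(nN^{k+1}+rN)$ arithmetic operations in $\Q(\zeta)$. For $k \geq 1$ this
is
\[ O\left(n \cdot (r-1)^{6(k+1)}\right). \]
The implied constants do not depend on $k$, $r$ or $q$.
\end{theorem}

The bound \eqref{eq-bms} still holds if we also charge for bookkeeping. An
entry is addressed by at most $k+1$ states, so visiting it takes $O(k)$
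index operations. One scan through the pairs of tetrahedra in each bag
finds the bags for step~1, and one scan through $I^6$ lists $S$.

\section{Further bounds on the running time}

We close with two refinements, neither of which is used above.

The first concerns the size of $N$. States are the admissible colourings of
the trivalent graph $K_4$ dual to the boundary of a tetrahedron. By the
Verlinde formula (see \cite{bhmv}), a connected trivalent graph with first
Betti number $g \geq 2$ has
$(r/2)^{g-1}\sum_{j=1}^{r-1}\sin(\pi j/r)^{2-2g}$ admissible colourings.
Taking $g=3$ gives
\[ N = \frac{r^2(r^2-1)(r^2+11)}{180}. \]
For instance, at $r=7$ the base of the exponential in Theorem~\ref{t-main}
is $784$, whereas in \eqref{eq-bms} it is $6^6=46\,656$. This compares
worst-case bounds only: the algorithm of \cite{bms} also discards
inadmissible colourings, and we make no claim about speed in practice.

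The second concerns large treewidth. It is noted in \cite{bms} that the
exponent in \eqref{eq-bms} can be capped at the number $\ell$ of edges of
$\tri$, and the same is true here. Call a table entry \emph{inconsistent}
if its states give two different colours to some edge of $\tri$. No
non-zero term in Lemma~\ref{l-states} uses such an entry, so in step~1 we
may initialise these entries to zero without changing $Z$. They then stay
zero, and need not be stored or visited. Every other entry is determined by
a colouring of the edges of $\tri$ that occur in the bag. Each table
therefore keeps at most $(r-1)^\ell$ entries, and once the weights are
listed the algorithm uses $O(n\,(r-1)^\ell)$ operations, whatever the width.

\end{document}
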